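# A complete characterization of Henkin-type projections, and Wiener's theorem for Sobolev multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curcă and Wojciechowski gave sufficient conditions on a continuous homogeneous symbol $A$ for the $A(D)$-free fields to be uncomplemented in $W^{l,1}$, $W^{l,\infty}$ or $C^l$ on the torus. We give a necessary and sufficient condition, valid for every homogeneous symbol, continuous or not. It is the same for all these spaces, and it also decides whether a uniformly continuous retraction exists. To prove it we determine all homogeneous multipliers of these spaces and establish the full Wiener theorem for multipliers of $W^{l,1}$. The latter answers a question of Curcă and Wojciechowski.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. An *endpoint space* is one of the complex spaces $W^{l,1}(\mathbb T^d)$, $W^{l,\infty}(\mathbb T^d)$, $C^l(\mathbb T^d)$, where $l\ge0$ is an integer. A *bundle* $E$ assigns a subspace $E(\chi)\subset\mathbb C^N$ to each $\chi\in\mathbb Z^d$. Let $\Pi_E(\chi)$ be the orthogonal projection onto $E(\chi)$, and for an endpoint space $X$ put
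$$X_E=\{u\in X^N:\ \hat u(\chi)\in E(\chi)\text{ for all }\chi\}.$$
For $E=\ker A$ this is the space of $A(D)$-free fields. A function or bundle on $\mathbb Z^d$ is *homogeneous* if it takes the same value at $\chi$ and $n\chi$ for all integers $n\ge1$.

### Known results

Henkin [H] proved that the gradients are not complemented in $C^l(\mathbb T^d)^d$ for $d\ge2$. Kislyakov [Ki] obtained stronger, isomorphic statements for $l=0$. For $N=1$ the problem concerns idempotent multipliers, which were described by Cohen [C] for $l=0$ and by Wojciechowski [W] for Sobolev spaces.

The strongest result for general systems that I know is the following.

**Theorem** (Curcă–Wojciechowski [CW, Theorem 2]). *Let $d,N\ge2$, and let $A$ be an $N\times N$ symbol such that:*

- *(A1) $A$ is $0$-homogeneous and continuous on the sphere;*
- *(A2) $\bigcap_{|\omega|=1}\ker A(\omega)=0$;*
- *(A3) $A$ is singular on a nonempty open subset of the sphere.*

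*Then $X_{\ker A}$ is not complemented in $X^N$ for any endpoint space $X$.*

Their tool is a weak Wiener theorem: the averages of a multiplier over the balls $B(t\omega,r(t))$ have a limit independent of $\omega$. They prove this for $W^{l,\infty}$ with $r(t)\to\infty$, $r(t)=o(t)$, but for $W^{l,1}$ only with $r(t)=\varepsilon t$. They also extract a discrete part from multipliers of $C^l$. Whether this can be done for $W^{l,1}$ is left open in [CW, Remark 31].

### New results

Let $\mathcal L$ be the countable set of subspaces of $\mathbb R^d$ spanned by integer vectors, including $\{0\}$ and $\mathbb R^d$.

**Theorem 1.** *Let $d,N\ge1$, let $X$ be an endpoint space, and let $E$ be any homogeneous bundle. The following are equivalent.*

- *(a) $X_E$ is complemented in $X^N$.*
- *(b) There is a uniformly continuous retraction of $X^N$ onto $X_E$.*
- *(c) The orthogonal projection $\Pi_E(D)$ is bounded on $X^N$.*
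- *(d) $\Pi_E=\sum_{V\in\mathcal L}M_V\mathbf 1_V$ on $\mathbb Z^d$, for some matrices with $\sum_V\|M_V\|<\infty$.*

*Suppose also that $E(\chi)=\ker A(\chi)$ for $\chi\neq0$, where $A$ is a continuous, positively homogeneous, possibly rectangular matrix function on $\mathbb R^d\setminus\{0\}$. Then these conditions are equivalent to:*

- *(e) There are finitely many $V_1,\dots,V_s\in\mathcal L$ such that, for $\chi\in\mathbb Z^d\setminus\{0\}$, the space $\ker A(\chi)$ depends only on $\{j:\chi\in V_j\}$.*

*When (e) holds, $\ker A(\xi)=\bigcap_{|\omega|=1}\ker A(\omega)$ for all $\xi$ in a dense open set.*

The last assertion contains the theorem of [CW]. Condition (d) does not involve $X$, so the answer is the same for all three scales and all $l$. Two examples illustrate the criteria.

- For $d=2$, condition (d) says that $E$ is even and $\sum_L\|\Pi_E(L)-\Pi_0\|<\infty$ for some matrix $\Pi_0$, where $L$ runs over the rational lines. If $E(L)=\mathbb C\cdot(1,t_L)$ with $t_L\to0$, then $X_E$ is complemented exactly when $\sum|t_L|<\infty$. So infinite series do occur in (d).
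- The wave system $A(\xi)=\begin{pmatrix}\xi_3+\xi_1&\xi_2\\ \xi_2&\xi_3-\xi_1\end{pmatrix}$ violates (A3). Its singular cone contains infinitely many rational lines and no plane. Hence (e) fails, and its solution space is not complemented.

Theorem 1 rests on two results about multipliers. On $\mathbb R^d$, homogeneous multipliers of $\dot W^{l,1}$ are constant (Bonami–Poornima [BP]). On the torus the answer is different.

**Theorem 2.** *A homogeneous function $m:\mathbb Z^d\to\mathbb C$ is a multiplier of an endpoint space if and only if $m=\sum_{V\in\mathcal L}a_V\mathbf 1_V$ with $\sum|a_V|<\infty$. The multiplier norm is comparable to $\sum|a_V|$, with constants depending only on $d$ and $l$.*

The next theorem allows arbitrary centres and radii, and answers the question in [CW, Remark 31].

**Theorem 3.** *For every multiplier $m$ of an endpoint space there is a unique finite discrete measure $\mu$ on $\mathbb T^d$ such that*
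$$\lim_{R\to\infty}\ \sup_{\xi\in\mathbb R^d}\ R^{-d}\sum_{\chi\in\mathbb Z^d\cap B(\xi,R)}|m(\chi)-\hat\mu(\chi)|^2=0 .$$
*In particular, the averages of $m$ over any balls with radii tending to infinity converge to $\mu(\{0\})$. The same holds for multipliers of $W^{l,1}(\mathbb R^d)$, with $\mu$ on $\mathbb R^d$ and integrals in place of sums.*

We also obtain necessary conditions without homogeneity, and on arbitrary domains.

**Theorem 4.** *(i) Let $E$ be any bundle satisfying (b). Suppose that $\Pi_E$ converges uniformly to a matrix $\Pi$ along one sequence of balls with radii tending to infinity, and to $\Pi'$ along another. Then $\Pi=\Pi'$.*

*(ii) Let $\Omega\subset\mathbb R^d$ be open and nonempty. Let $X$ be a closed subspace of $W^{l,1}(\Omega)$ or $W^{l,\infty}(\Omega)$ containing $C_c^\infty(\Omega)$. Let $A$ be a matrix of homogeneous polynomials of the same degree. Let $Y\subset X^N$ be a closed space of solutions of $A(D)u=0$ that contains all solutions in $C_c^\infty(\Omega)^N$. If $Y$ is complemented, then $\ker A(\xi)$ is constant on a dense open set.*

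Part (i) applies, for example, to $\partial_2^2u_1=\partial_1u_2$: use the balls $B((tn^2,n),\sqrt n)$ for two values of $t$. For anisotropic results of this kind with $l=0$, see [PS]. Part (ii) excludes every bounded projection onto the divergence-free fields when $d\ge2$, whatever the boundary conditions.

## 2. Preliminaries

Write $e_\xi(x)=e^{i\xi\cdot x}$ and $m(D)e_\xi=m(\xi)e_\xi$. Tensors carry the Euclidean norm, and $\|f\|_{W^{l,p}}=\sum_{r\le l}\|\nabla^rf\|_p$. Compact groups carry Haar probability measure.

Let $\Gamma\ne\{0\}$ be a countable subgroup of $\mathbb R^d$ with the discrete topology, and let $G$ be its compact dual group. We regard a trigonometric polynomial $f=\sum_{\xi\in\Gamma}a_\xi e_\xi$ also as the function $\gamma\mapsto\sum a_\xi\gamma(\xi)$ on $G$. Its $L^1(G)$ norm $\|f\|_1$ equals the mean value of $|f|$ over $\mathbb R^d$.

Let $\mathcal M_l(\Gamma)$ be the space of functions $m:\Gamma\to\mathbb C$ for which there is a constant $K$ such that
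$$|m|\le K,\qquad \|\nabla^lm(D)f\|_1\le K\sum_{r=0}^l\|\nabla^rf\|_1\tag{1}$$
for all such $f$. The following operations preserve (1), with the same $K$:

- restriction to a subgroup;
- multiplication by a character $\gamma\in G$;
- the maps $m\mapsto\overline{m(-\,\cdot)}$ and $m\mapsto m(n\,\cdot)$, $n\ge1$ (for the latter, test on $f(n\,\cdot)$);
- convex combinations and pointwise limits.

**Lemma 5.** *(i) Let $p\in\{1,\infty\}$. Suppose that $|m|\le C$ on $\mathbb Z^d$ and $\|\nabla^lm(D)f\|_p\le C\|f\|_{W^{l,p}}$ for all trigonometric polynomials on $\mathbb T^d$. Then (1) holds with $K=K(C,d,l)$. In particular, multipliers of endpoint spaces of order $l$ belong to $\mathcal M_l(\mathbb Z^d)$.*

*(ii) A multiplier of $W^{l,1}(\mathbb R^d)$ is bounded and continuous, and its restriction to $\mathbb Q^d$ belongs to $\mathcal M_l(\mathbb Q^d)$.*

*Proof.* (i) Only $p=\infty$ needs proof. For $|\alpha|=l$, apply Hahn–Banach to the functional $f\mapsto\partial^\alpha m(D)f(0)$. This gives measures of controlled norm with $\partial^\alpha m(D)f=\sum_{|\beta|\le l}\nu_{\alpha\beta}*\partial^\beta f$, and (1) follows.

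(ii) This is de Leeuw's restriction argument. Since $m(D)$ maps Schwartz functions into $L^1$, the function $m$ agrees on each ball with the Fourier transform of an $L^1$ function. In particular it is continuous.

Take a Schwartz function $\psi\ge0$ with integral one and compact spectrum, and put $\psi_\varepsilon=\varepsilon^d\psi(\varepsilon\,\cdot)$. For $h\in L^1$ we have $h*(\psi_\varepsilon e_\xi)-\hat h(\xi)\psi_\varepsilon e_\xi\to0$ in $L^1$ as $\varepsilon\to0$. Hence, for each trigonometric polynomial $f$ and each $r\le l$,
$$\nabla^rm(D)(\psi_\varepsilon f)-\psi_\varepsilon\nabla^rm(D)f\to0\quad\text{in }L^1(\mathbb R^d),$$
and likewise with $m$ replaced by $1$. Also $\int\psi_\varepsilon|g|\to\|g\|_1$ for trigonometric polynomials $g$. So the multiplier inequality passes to trigonometric polynomials with the mean norms. Taking $f=e_\xi$ shows that $m$ is bounded. ∎

**Transference.** Let $\eta:\mathbb Z^n\to\Gamma$ be a homomorphism, let $k\in\Gamma$, and put $\zeta_q=k+\eta(q)$. For finitely supported $(a_q)$, inequality (1) implies
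$$\Big\|\sum_qa_qm(\zeta_q)\zeta_q^{\otimes l}e_q\Big\|_{L^1(\mathbb T^n)}\le K\sum_{r=0}^l\Big\|\sum_qa_q\zeta_q^{\otimes r}e_q\Big\|_{L^1(\mathbb T^n)}.\tag{2}$$
To see this, apply (1) to $\sum_q a_qe_q(\theta)e_{\zeta_q}$ and integrate over $\theta\in\mathbb T^n$. For fixed $\gamma\in G$, the factors $\gamma(\eta(q))$ only translate $\theta$.

**Averages.** An *averaging sequence* is a sequence $(\rho_s)$ of finitely supported probability measures on $\Gamma$ such that $\|\rho_s-\rho_s(\cdot+k)\|_{\ell^1}\to0$ for each $k\in\Gamma$. Such sequences exist on every countable abelian group.

A bounded function $h$ is *null* if $\int|h|\,d\rho_s\to0$ for every averaging sequence. Translating each $\rho_s$ arbitrarily gives another averaging sequence. So this convergence is automatically uniform over the translates of $h$.

For a finite measure $\mu$ on $G$ put $\check\mu(k)=\int\gamma(k)\,d\mu(\gamma)$. Since $\int\gamma\,d\rho_s\to0$ for $\gamma\ne1$, dominated convergence gives Wiener's lemma:
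$$\sup_{\xi\in\Gamma}\Big|\int\check\mu(\xi+k)\,d\rho_s(k)-\mu(\{1\})\Big|\to0.\tag{3}$$
Applying this to $|\check\mu|^2$ shows that $\check\mu$ is null when $\mu$ has no atoms.

## 3. Wiener's theorem for multipliers

**Proposition 6.** *Every $m$ satisfying (1) has a unique decomposition $m=\sum_{\gamma\in G}c_\gamma\gamma+m_0$ with $\sum|c_\gamma|<\infty$ and $m_0$ null. Moreover, $\sum|c_\gamma|\le K$.*

The limits at infinity of translates of $m$ are transforms of measures. The main point is that all these measures have the same mass at the identity. To show this, we pass from rapidly growing frequencies to martingales, as in Bourgain [B]. We then use a Bellman function, following the approach to Ornstein's non-inequality in [KK] and [KSW].

*Proof.* Uniqueness holds because necessarily $c_\gamma=\lim_s\int m\bar\gamma\,d\rho_s$.

**Step 1: limit measures.** Call a sequence $p=(\xi_t)$ in $\Gamma$ *admissible* if $|\xi_t|\to\infty$, the directions $\xi_t/|\xi_t|$ converge to some $\omega_p$, and $m(\xi_t+\cdot)$ converges pointwise to some $b_p$. Every sequence with $|\xi_t|\to\infty$ has an admissible subsequence.

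Applying (1) to $|\xi_t|^{-l}e_{\xi_t}f$ and letting $t\to\infty$ gives $\|b_p(D)f\|_1\le K\|f\|_1$. Multipliers of $L^1(G)$ are given by measures [R, §3.8]. Thus $b_p=\check\mu_p$ with $\|\mu_p\|\le K$. Put
$$\alpha_p=\mu_p(\{1\}),\qquad v_p=\omega_p^{\otimes l}\in H:=(\mathbb R^d)^{\otimes l}.$$

Steps 2–4 show that $\alpha_p$ does not depend on $p$. We can write $m=m_1+im_2$, where each $m_j$ satisfies (1) and $m_j(-\xi)=\overline{m_j(\xi)}$. Passing to subsequences, we may therefore assume in those steps that $m(-\xi)=\overline{m(\xi)}$. Then $-p$ is admissible and $\alpha_{-p}=\overline{\alpha_p}$.

**Step 2: a martingale inequality.** Let $p_1,\dots,p_n$ be admissible. Let $g_j=g_j(\theta_1,\dots,\theta_{j-1})$ be real, bounded and measurable, with $g_1$ constant. We claim that
$$\Big\|\sum_jg_j\operatorname{Re}(\alpha_{p_j}e^{i\theta_j})\,v_{p_j}\Big\|_{L^1(\mathbb T^n)}\le K\Big\|\sum_jg_j\cos\theta_j\,v_{p_j}\Big\|_{L^1(\mathbb T^n)}.\tag{4}$$

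By density, assume that the $g_j$ are trigonometric polynomials. Write $\sum_j g_j\cos\theta_j=\sum_{q\in\Lambda}h_qe_q$ with $\Lambda$ finite. The last nonzero coordinate of each $q\in\Lambda$ has some index $j(q)$ and a value $\epsilon(q)=\pm1$.

Fix $\delta>0$. Choose $\rho=\rho_s$ so that the supremum in (3) is less than $\delta$ for all the measures $\mu_{\pm p_j}$. In (2) take
$$\eta(q)=\sum_jq_j\eta_j,\qquad a_q=h_q\,\big(\epsilon(q)|\eta_{j(q)}|\big)^{-l},$$
where $\eta_j$ is a term of $p_j$.

Choose $\eta_1,\dots,\eta_n$ successively, each far enough along its sequence. We can then arrange that, for all $q\in\Lambda$, $k\in\operatorname{supp}\rho$ and $r<l$,
$$|a_q\zeta_q^{\otimes r}|<\delta,\qquad |a_q\zeta_q^{\otimes l}-h_qv_{p_{j(q)}}|<\delta,\qquad\Big|\int m(k+\eta(q))\,d\rho(k)-\alpha_{\epsilon(q)p_{j(q)}}\Big|<\delta.$$
Indeed, the conditions with $j(q)=j$ involve only $\eta_1,\dots,\eta_j$. As $\eta_j\to\infty$ along $p_j$, the first two quantities tend to zero. The integral tends to $\int b_{\epsilon(q)p_j}(k+\sum_{i<j}q_i\eta_i)\,d\rho(k)$, to which (3) applies.

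Now average (2) over $k$ with respect to $\rho$, use the triangle inequality on the left, and let $\delta\to0$. This proves (4).

**Step 3: a Bellman function.** On $H\times H$ define
$$\Phi(x,y)=K|x|-|y|,\qquad w_p(\theta)=\big(\cos\theta\,v_p,\ \operatorname{Re}(\alpha_pe^{i\theta})\,v_p\big),$$
$$U(z)=\inf\int_{\mathbb T^n}\Phi\Big(z+\sum_{j=1}^ng_jw_{p_j}(\theta_j)\Big)d\theta .$$
The infimum is over all $n$, $p_j$ and $g_j$ as in Step 2. By (4), $U(0)=0$. Since $\Phi$ is Lipschitz, $U$ is finite and Lipschitz. Clearly $U\le\Phi$, and $U(tz)=|t|U(z)$ for real $t$. Furthermore,
$$U(z)\le\int_{\mathbb T}U(z+tw_p(\theta))\,d\theta\qquad(t\in\mathbb R).\tag{5}$$

To prove (5), divide $\mathbb T$ into short arcs $I_i$ and pick $\vartheta_i\in I_i$. Choose a nearly optimal sum $Z_i$ for the point $z+tw_p(\vartheta_i)$, using disjoint blocks of variables placed after $\theta$. Then $tw_p(\theta)+\sum_i\mathbf 1_{I_i}(\theta)Z_i$ is a competitor for $U(z)$. Letting the arc lengths and the errors tend to zero gives (5).

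Next we show that $\alpha_p$ is real. Write $\alpha_p=a+ib$. Then $w_p(\theta)=\cos\theta\,z'+\sin\theta\,z''$, where $z'=(v_p,av_p)$ and $z''=(0,-bv_p)$. By (5), the function $(s,t)\mapsto U(sz'+tz'')$ is subharmonic. It is also $1$-homogeneous, so $h(\theta)=U(w_p(\theta))$ satisfies $h''+h\ge0$ as a distribution. Smooth functions satisfy
$$h(\theta)+h(\theta+\pi)=\int_0^\pi(h''+h)(\theta+s)\sin s\,ds .$$
Mollifying, and using that $U$ is even, we get $h\ge0$. But $h(\pi/2)\le\Phi(z'')=-|b|$. Hence $b=0$.

Put $z_p=(v_p,\alpha_pv_p)$, so that $w_p(\theta)=\cos\theta\,z_p$. Now (5) says that $(s,t)\mapsto U(z+sz_p)$ is subharmonic. Thus $U$ is convex on every line parallel to any $z_p$.

**Step 4: $\alpha_p$ is constant.** Let $W$ be the real span of all the $z_p$. We first show that $U\ge0$ on $W$. This is a case of the Kirchheim–Kristensen theorem [KK], and we include a proof.

Choose a basis $z^1,\dots,z^\nu$ of $W$ among the $z_p$. Starting with $U_0=U|_W$, define
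$$U_j(z)=\lim_{t\to+\infty}\big[U_{j-1}(z+tz^j)-tU_{j-1}(z^j)\big].$$
Inductively, the bracket is convex in $t$ and bounded for $t\ge0$, hence nonincreasing. So the limit exists and $U_j\le U_{j-1}$. The function $U_j$ is again Lipschitz, positively homogeneous, and convex along each $z_p$. It satisfies
$$U_j(z+sz^i)=U_j(z)+sU_{i-1}(z^i)\qquad(i\le j,\ s\in\mathbb R).$$
For $i=j$ this follows from the definition, and for $i<j$ it is inherited from $U_{j-1}$. Thus $U_\nu$ is a linear minorant of $U|_W$. Since $U$ is even, $U\ge0$ on $W$.

It follows that $|y|\le K|x|$ for $(x,y)\in W$. So $W$ is the graph of a linear operator $T$ on $\operatorname{span}\{v_p\}$, and $Tv_p=\alpha_pv_p$. Hence $\alpha_p=\langle Tv_p,v_p\rangle$ is an even continuous function of $\omega_p$. It takes finitely many values, because they are eigenvalues of $T$. Every unit vector of $\operatorname{span}\Gamma$ is some $\omega_p$, and projective space is connected. So $\alpha_p$ is constant.

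**Step 5: removing the atoms.** For general $m\in\mathcal M_l(\Gamma)$, denote the common value of the $\alpha_p$ by $\alpha(m)$. Passing to common admissible subsequences shows that $\alpha$ is linear. By (3), $|\alpha(m)|\le\sup|m|$. Also $\alpha(1)=1$, and $\alpha(\gamma)=0$ for characters $\gamma\neq1$.

Let $p$ be admissible for $m$. A subsequence along which $\gamma(\xi_t)$ converges is admissible for $m\bar\gamma$, and its limit function is a unimodular multiple of $b_p\bar\gamma$. Therefore
$$|\alpha(m\bar\gamma)|=|\mu_p(\{\gamma\})|.\tag{6}$$
Put $c_\gamma=\alpha(m\bar\gamma)$. By (6), $\sum|c_\gamma|\le K$. The function $m_0=m-\sum c_\gamma\gamma$ belongs to $\mathcal M_l(\Gamma)$, and $\alpha(m_0\bar\gamma)=0$ for all $\gamma$. By (6), the limit measures of $m_0$ have no atoms. So all its limit functions are null.

**Step 6: $m_0$ is null.** Let $(\rho_s)$ be an averaging sequence. Let $\lambda_s$ be the image of $\rho_s$ under $\xi\mapsto m_0(\xi+\cdot)$ in the compact metrizable space $\{z\in\mathbb C:|z|\le2K\}^\Gamma$. Every weak* cluster point $\lambda$ of $(\lambda_s)$ is shift invariant.

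A subset of $\Gamma$ that is bounded in $\mathbb R^d$ has infinitely many disjoint translates, so its $\rho_s$-measure tends to zero. Hence $\lambda$ is carried by
$$\bigcap_{R>0}\overline{\{m_0(\xi+\cdot):|\xi|>R\}}.$$
This set consists of limit functions of $m_0$, which are null. By invariance and dominated convergence,
$$\int|b(0)|\,d\lambda(b)=\iint|b(k)|\,d\rho_s(k)\,d\lambda(b)\to0 .$$
The left side therefore vanishes for every cluster point $\lambda$. Thus $\int|m_0|\,d\rho_s=\int|b(0)|\,d\lambda_s(b)\to0$. ∎

*Proof of Theorem 3.* On the torus, apply Lemma 5 and Proposition 6 with $\Gamma=\mathbb Z^d$. Uniform measures on lattice balls with radii tending to infinity form an averaging sequence, whatever the centres.

On $\mathbb R^d$, take $\Gamma=\mathbb Q^d$. The functions $\xi\mapsto\int m(\xi+k)\overline{\gamma(k)}\,d\rho_s(k)$ are continuous on $\mathbb R^d$, and they converge to $c_\gamma\gamma$ uniformly on $\mathbb Q^d$. So they converge uniformly on $\mathbb R^d$. Each $\gamma$ with $c_\gamma\ne0$ therefore extends to a continuous character of $\mathbb R^d$, and $\sum c_\gamma\gamma=\hat\mu$ for a finite discrete measure $\mu$.

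The function $h=|m-\hat\mu|^2$ is bounded and continuous, and it is null on $\mathbb Q^d$. Hence $\sup_{\xi\in\mathbb R^d}\int h(\xi+k)\,d\rho_s(k)\to0$. Average over a ball of radius $R$, let $R\to\infty$ with $s$ fixed, and then let $s\to\infty$. This gives the assertion.

In both cases $\mu(\{x\})$ is the limit of the averages of $m(\xi)e^{ix\cdot\xi}$ over large balls. This proves uniqueness. ∎

## 4. Homogeneous multipliers

Let $\mathcal A$ be the space of functions $\sum_{V\in\mathcal L}a_V\mathbf 1_V$ on $\mathbb Z^d$ with finite norm $\sum|a_V|$. Put $\Gamma_V=V\cap\mathbb Z^d$.

The function $\mathbf 1_V$ is the Fourier transform of Haar measure on the subtorus annihilating $\Gamma_V$. These measures are mutually singular, so the coefficients $a_V$ are unique. It also follows that each element of $\mathcal A$ is a multiplier of every endpoint space, with norm at most $\sum|a_V|$. By Lemma 5, Theorem 2 reduces to the following statement.

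**Proposition 7.** *If $m:\mathbb Z^d\to\mathbb C$ is homogeneous and satisfies (1), then $m\in\mathcal A$ and $\|m\|_{\mathcal A}\le C(d,l)K$.*

*Proof.* **Step 1: on each $\Gamma_V$, $m$ is a constant plus a null function.** First note that a null function on $\Gamma$ stays null on a subgroup $\Gamma'$ of finite index. Indeed, let $(\rho_s)$ be averaging on $\Gamma'$, and let $\tau$ be uniform on a set of coset representatives containing $0$. Then $(\rho_s*\tau)$ is averaging on $\Gamma$ and dominates $\rho_s/[\Gamma:\Gamma']$.

For $V\ne\{0\}$, decompose $m|_{\Gamma_V}=\sum c_\gamma\gamma+m_0$ by Proposition 6. By the preceding remark, $m_0(n\,\cdot)$ is null. Homogeneity and uniqueness give
$$c_\gamma=\sum_{\beta:\ \beta^n=\gamma}c_\beta\qquad(n\ge1).$$
Let $\gamma\neq1$. Each $\beta$ satisfies $\beta^{r!}=\gamma$ for only finitely many $r$, whether or not $\beta$ has finite order. Taking $n=r!\to\infty$ gives $c_\gamma=0$.

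Thus $m-c(V)$ is null on $\Gamma_V$ for some constant $c(V)$. Averaging over $\{\chi,2\chi,\dots,s\chi\}$ shows that
$$c(\mathbb R\chi)=m(\chi)\qquad(\chi\neq0).\tag{7}$$
Put also $c(\{0\})=m(0)$.

**Step 2: random dilations.** Fix nonzero $\chi_1,\dots,\chi_n\in\mathbb Z^d$. For $T\subset\{1,\dots,n\}$ put
$$V_T=\operatorname{span}\{\chi_j:j\in T\},\qquad b_T=\sum_{S\supseteq T}(-1)^{|S\setminus T|}c(V_S).$$
By Möbius inversion, $c(V_S)=\sum_{T\supseteq S}b_T$. If $j\notin T$ but $\chi_j\in V_T$, then the terms for $S$ and $S\cup\{j\}$ cancel, and so $b_T=0$. Together with (7), this gives
$$m(\chi_j)=\sum_{T\ni j}b_T=\sum_{T\neq\emptyset}b_T\mathbf 1_{V_T}(\chi_j).\tag{8}$$

On $\mathbb T^n$, let $\mathbb E_T$ be the operator that integrates out the variables outside $T$. Then $\sum_Tb_T\mathbb E_T$ has symbol $q\mapsto c(V_{\operatorname{supp}q})$. Let $\mathcal D^l$ be the operator with symbol $(i\sum_jq_j\chi_j)^{\otimes l}$. We claim that, for all trigonometric polynomials $F$ on $\mathbb T^n$,
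$$\Big\|\sum_Tb_T\mathbb E_T\mathcal D^lF\Big\|_1\le K\|\mathcal D^lF\|_1 .\tag{9}$$

Choose $t_1,\dots,t_n$ independently and uniformly from $\{R^2+1,\dots,R^2+R\}$, and set $\eta(q)=\sum_jq_jt_j\chi_j$. Fix $q\ne0$. As $R\to\infty$, the laws of $\eta(q)$ form an averaging sequence on the group generated by the vectors $q_j\chi_j$. This group has finite index in $\Gamma_{V_{\operatorname{supp}q}}$.

By Step 1, $m(\eta(q))\to c(V_{\operatorname{supp}q})$ in mean. This also holds trivially for $q=0$. Moreover $R^{-2}\eta(q)\to\sum_j q_j\chi_j$ uniformly in the $t_j$. Apply (2) with $k=0$ and $a_q=R^{-2l}\hat F(q)$, take expectations, and let $R\to\infty$. The terms with $r<l$ vanish in the limit, and we obtain (9).

**Step 3: separating the terms.** Fix a nonzero, nonnegative, smooth radial function $\varphi$ supported in the unit ball of $\mathbb R^d$. For $1\le r\le d$ put
$$\varphi^{(r)}(x')=\int_{\mathbb R^{d-r}}\varphi(x',x'')\,dx'',\qquad\kappa_r=\|\nabla^l\varphi^{(r)}\|_{L^1(\mathbb R^r)}>0 .$$
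Let $\varphi_\varepsilon=\varepsilon^{l-d}\varphi(\cdot/\varepsilon)$, where $\delta:=\varepsilon\max_j|\chi_j|<\pi$. Define $J:\mathbb R^d\to\mathbb T^n$ by $Jx=(\chi_j\cdot x)_j$.

Let $F$ be the image of the measure $\varphi_\varepsilon\,dx$ under $J$. Comparing Fourier coefficients shows that $\sigma=\mathcal D^lF$ is the image of $\nabla^l\varphi_\varepsilon\,dx$. In particular $\|\sigma\|\le\kappa_d$ in total variation. Applying (9) to the Fejér means of $F$ and passing to the limit gives
$$\Big\|\sum_Tb_T\mathbb E_T\sigma\Big\|\le K\kappa_d .\tag{10}$$

The measure $\mathbb E_T\sigma$ is a product of two factors. One is Haar measure in the variables outside $T$. The other is the image of $\nabla^l\varphi_\varepsilon\,dx$ under $x\mapsto(\chi_j\cdot x)_{j\in T}$. This map factors through the orthogonal projection onto $V_T$, and it is injective on $V_T\cap B(0,\varepsilon)$ because $\delta<\pi$. Derivatives in directions perpendicular to $V_T$ integrate to zero along the fibres. By radial symmetry and scaling,
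$$\|\mathbb E_T\sigma\|=\kappa_{\dim V_T}\qquad(T\ne\emptyset).$$

Represent points of $\mathbb T$ in $(-\pi,\pi]$. The sets
$$Q_T=\{\theta:\ |\theta_j|\le\delta\text{ exactly when }j\in T\}$$
partition $\mathbb T^n$. By the product structure, $|\mathbb E_T\sigma|(\mathbb T^n\setminus Q_T)\le n\delta\kappa_d$ for every $T$. So the terms in (10) are carried by disjoint sets, up to an error $O(\varepsilon)$. Letting $\varepsilon\to0$ gives
$$\sum_{T\ne\emptyset}|b_T|\le \frac{K\kappa_d}{\min_r\kappa_r}.\tag{11}$$
This bound does not depend on $n$ or on the vectors $\chi_j$.

**Step 4: compactness.** The sets $\Gamma_V$ are exactly the subgroups of $\mathbb Z^d$ that contain $\chi$ whenever they contain $n\chi$ for some $n\ge1$. This is a closed condition in $\{0,1\}^{\mathbb Z^d}$. So $\mathcal L$ is a countable compact metrizable space, on which each function $V\mapsto\mathbf 1_V(\chi)$ is continuous.

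Let $\chi_1,\chi_2,\dots$ enumerate $\mathbb Z^d\setminus\{0\}$. By (11), the measures $\sum_{T\neq\emptyset}b_T\delta_{V_T}$ on $\mathcal L$ are bounded uniformly in $n$. Take a weak* cluster point. Since $\mathcal L$ is countable, it has the form $\sum a_V\delta_V$. By (8), $m=\sum a_V\mathbf 1_V$ away from the origin. Adjusting $a_{\{0\}}$ and using $|m(0)|\le K$ completes the proof. ∎

## 5. Proof of Theorem 1

We use the following theorem of Lindenstrauss ([L]; see also [BL, Chapter 7]). If a closed subspace $Y$ of a Banach space $Z$ is a uniformly continuous retract of $Z$, then the canonical embedding $Y\to Y^{**}$ extends to a bounded linear operator $Q:Z\to Y^{**}$. The complex case follows from the real one on replacing $Q$ by $z\mapsto\frac12(Qz-iQ(iz))$.

The next lemma is a form of Rudin's averaging argument.

**Lemma 8.** *Let $E$ be any bundle satisfying (b). Then there is a matrix function $P$, with entries in $\mathcal M_l(\mathbb Z^d)$, such that each $P(\chi)$ is a projection onto $E(\chi)$.*

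*Proof.* Take $Q:X^N\to X_E^{**}$ as above. The Fejér operators $S_n$ are finite-rank contractions of $X_E$. So $Q_n=S_n^{**}Q$ maps $X^N$ into $X_E$ and equals $S_n$ on $X_E$.

Let $P_n(\chi)v$ be the $\chi$-th Fourier coefficient of $Q_n(ve_\chi)$. With $\tau_y$ denoting translation, trigonometric polynomials satisfy
$$P_n(D)f=\int_{\mathbb T^d}\tau_{-y}Q_n\tau_yf\,dy .$$
Hence $\|P_n(D)f\|_{X^N}\le\|Q\|\|f\|_{X^N}$. By Lemma 5, the entries of $P_n$ satisfy (1) uniformly in $n$.

The matrix $P_n(\chi)$ has range in $E(\chi)$, and it acts on $E(\chi)$ as a scalar tending to $1$. Any pointwise cluster point of $(P_n)$ has the required properties. ∎

The implications (d)⇒(c)⇒(a)⇒(b) are immediate, since under (d) the operator $\Pi_E(D)$ is convolution with a matrix of measures.

**(b)⇒(d).** Take $P$ from Lemma 8. Let $F_s$ be the set of integers $\pi_1^{k_1}\cdots\pi_s^{k_s}$ with $0\le k_i<s$, where $\pi_i$ is the $i$-th prime. Replace $P$ by a pointwise cluster point of the functions
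$$\chi\mapsto\frac1{|F_s|}\sum_{n\in F_s}P(n\chi).$$
The entries still satisfy (1). They are now homogeneous, because $|nF_s\triangle F_s|/|F_s|\to0$ for every $n\ge1$. Since $E(n\chi)=E(\chi)$, and the projections onto a fixed subspace form a closed convex set, $P(\chi)$ is still a projection onto $E(\chi)$. By Proposition 7, the entries of $P$ lie in $\mathcal A$.

Since $\mathbf 1_V\mathbf 1_W=\mathbf 1_{V\cap W}$, the space $\mathcal A$ is a commutative unital Banach algebra. A multiplicative functional $\psi$ sends each $\mathbf 1_V$ to $0$ or $1$, so it commutes with complex conjugation.

Put $B=I+P-P^*$. Applying $\psi$ entrywise to $B$ gives the identity plus a skew-Hermitian matrix, which is invertible. By Gelfand theory, $\det B$ is invertible in $\mathcal A$. So $B^{-1}$ has entries in $\mathcal A$.

Finally, $\Pi_EP=P$, and $P\Pi_E=\Pi_E$ gives $\Pi_EP^*=\Pi_E$. Hence $\Pi_EB=P$, which is the Kerzman–Stein identity. Thus $\Pi_E=PB^{-1}$ has entries in $\mathcal A$. This is (d).

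**(e)⇒(d).** Under (e), $\Pi_E$ is a function of the finitely many $\{0,1\}$-valued variables $\mathbf 1_{\{0\}},\mathbf 1_{V_1},\dots,\mathbf 1_{V_s}$. It is therefore a polynomial in them with matrix coefficients.

**(d)⇒(e).** For $\{0\}\neq W\in\mathcal L$ put
$$\Pi_W=\sum_{V\supseteq W}M_V,\qquad Z_W=\bigcap_{\xi\in W\setminus\{0\}}\ker A(\xi).$$
Let $\omega\in W$ be a unit vector. Choose nonzero $\chi_n\in\Gamma_W$ whose directions tend to $\omega$, such that each proper rational subspace of $W$ contains only finitely many of them. This is done by enumerating those subspaces and making $\chi_n$ avoid the first $n$.

By dominated convergence, $\Pi_E(\chi_n)\to\Pi_W$. So $\Pi_W$ is an orthogonal projection that fixes $Z_W$. By continuity of $A$, we have $A(\omega)\Pi_W=0$. Since $\omega$ was arbitrary, the range of $\Pi_W$ is exactly $Z_W$.

Choose a finite family $\mathcal F\subset\mathcal L$ that contains $\mathbb R^d$, is closed under intersections, and satisfies $\sum_{V\notin\mathcal F}\|M_V\|<1$. Given $\chi\ne0$, let $W$ be the smallest member of $\mathcal F$ containing $\chi$. Then
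$$\Pi_E(\chi)-\Pi_W=\sum_{V\ni\chi,\ V\not\supseteq W}M_V .$$
No $V$ in this sum belongs to $\mathcal F$, so the sum has norm less than $1$. Since $Z_W\subset\ker A(\chi)$, this forces $\ker A(\chi)=Z_W$. This proves (e).

In particular, $\ker A(\chi)=Z_{\mathbb R^d}$ for all integer vectors outside finitely many proper subspaces. The directions of these vectors are dense in the sphere. The set $\{\xi\neq0:\ker A(\xi)=Z_{\mathbb R^d}\}$ is open, by lower semicontinuity of the rank. This proves the last assertion of the theorem. ∎

**Remark.** For $X=C(\mathbb T^d)$ or $L^\infty(\mathbb T^d)$, conditions (a)–(d) are also equivalent to $X_E$ being *isomorphic* to a complemented subspace of the space of continuous functions on some compact space. In that case $X_E^{**}$ is injective, so the operator $Q$ used in Lemma 8 exists.

## 6. Proof of Theorem 4

**(i)** Take $P$ from Lemma 8. By Theorem 3, its averages over any balls with radii tending to infinity converge to a single matrix $P_\infty$. As in [CW], we average the identities $\Pi_EP=P$ and $P\Pi_E=\Pi_E$. Along the first sequence of balls this gives $\Pi P_\infty=P_\infty$ and $P_\infty\Pi=\Pi$. So $\Pi$ has the same range as $P_\infty$. The same holds for $\Pi'$. Both are orthogonal projections, so $\Pi=\Pi'$.

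**(ii)** Let $Q$ be a bounded projection onto $Y$, and let $p\in\{1,\infty\}$ be the exponent of $X$. Fix a real $\varphi\in C_c^\infty(\Omega)$ with $\int\varphi^2=1$. Put $P_n(0)=0$ and
$$P_n(\chi)v=\int_\Omega\varphi\,e_{-n\chi}\,Q(\varphi e_{n\chi}v)\,dx\qquad(\chi\in\mathbb Z^d\setminus\{0\}).$$

Let $f$ be a $\mathbb C^N$-valued trigonometric polynomial of mean zero. For $y\in\mathbb T^d$ put $u_y=n^{-l}\varphi\,Q(\varphi f(n\cdot+y))$. Integration by parts gives
$$\nabla^lP_n(D)f(z)=\int_\Omega(\nabla^lu_y)(x)\big|_{y=z-nx}\,dx .$$
For $p=1$, the $L^1(\mathbb T^d)$ norm of this function is at most $\int_{\mathbb T^d}\|\nabla^lu_y\|_{L^1(\Omega)}\,dy$. For $p=\infty$, its supremum is at most $|\operatorname{supp}\varphi|\sup_y\|\nabla^lu_y\|_\infty$. In both cases the Leibniz rule and the boundedness of $Q$ give
$$\|\nabla^lP_n(D)f\|_p\le C\|f\|_{W^{l,p}}$$
uniformly in $n$. Subtracting the mean extends this to all $f$. Taking $f=ve_\chi$ shows that the matrices $P_n(\chi)$ are uniformly bounded. By Lemma 5, a pointwise cluster point $P$ of $(P_n)$ has entries in $\mathcal M_l(\mathbb Z^d)$.

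Fix $\chi\neq0$. For $\psi\in C_c^\infty(\Omega)$, integrating by parts $l$ times gives
$$\Big|\int\psi\,e_{-n\chi}\,u\Big|\le C_{\psi,\chi}\,n^{-l}\|u\|_{X^N}.\tag{12}$$
The field $u=Q(\varphi e_{n\chi}v)$ has norm $O(n^l)$ and solves $A(D)u=0$. Test this equation against $n^{-\deg A}\varphi e_{-n\chi}$ and use (12). This gives $A(\chi)P_n(\chi)v=O(1/n)$. Hence $A(\chi)P(\chi)=0$.

Next let $\beta$ be a vector of homogeneous polynomials of degree $s$ with $A\beta=0$. The field $n^{-s}\beta(D)(\varphi e_{n\chi})$ lies in $Y$, so $Q$ fixes it. It differs from $\varphi e_{n\chi}\beta(\chi)$ by $O(n^{l-1})$ in $X^N$. By (12), $P_n(\chi)\beta(\chi)=\beta(\chi)+O(1/n)$. Hence $P(\chi)\beta(\chi)=\beta(\chi)$.

Let $P_\infty$ be the mean of $P$ given by Proposition 6. In the last two identities, evaluate $A$ and $\beta$ at $\chi/|\chi|$ and average over $B(n\omega,\sqrt n)$. For every unit vector $\omega$ we obtain
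$$A(\omega)P_\infty=0,\qquad P_\infty\beta(\omega)=\beta(\omega).$$
Choose a minor of $A$ of maximal size that is not identically zero. By Cramer's rule, the vectors $\beta(\omega)$ span $\ker A(\omega)$ wherever this minor does not vanish. On that dense open set, $\ker A(\omega)$ equals the range of $P_\infty$. ∎
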